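\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{A short proof of the irreducibility theorem for thin Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
This paper gives a short, self-contained proof of a theorem of Guo and Huang: a thin Blaschke product $B$ induces an irreducible multiplication operator $M_B$ on the Bergman space if, with finitely many exceptions, its critical points are simple and have distinct values. The proof compares two orthogonal functions along the inverse branches of $B$, and needs no description of the commutant of $M_B$ and $M_B^*$. As an application, $M_B$ is shown to be reducible exactly when $B$ factors through a finite Blaschke product of degree at least two. This leads to a proof of a recent conjecture on prime thin Blaschke products, and to explicit irreducible examples.

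\section{Introduction}

Throughout, $\D$ stands for the open unit disk, $dA$ for normalized area measure, and $L^2_a(\D)$ for the Bergman space of holomorphic functions in $L^2(\D,dA)$. A bounded holomorphic function $\phi$ acts on this space by $M_\phi f=\phi f$. A closed subspace $M$ is \emph{reducing} for $M_\phi$ when both $M$ and $M^\perp$ are invariant, and $M_\phi$ is \emph{irreducible} when $\{0\}$ and $L^2_a(\D)$ are the only such subspaces. The projections onto reducing subspaces generate the von Neumann algebra $\mathcal{V}^*(\phi)=\{M_\phi,M_\phi^*\}'$, so irreducibility amounts to $\mathcal{V}^*(\phi)=\mathbb{C}I$.

Thomson \cite{T} studied commutants of such operators on the Hardy space by continuing local inverses analytically. On the Bergman space, the case of a finite Blaschke product $\phi$ is now well understood. Hu, Sun, Xu and Yu \cite{HSXY} proved that $M_\phi$ is reducible as soon as $\deg\phi\geq 2$. Douglas, Sun and Zheng \cite{DSZ} computed the dimension of $\mathcal{V}^*(\phi)$, and Douglas, Putinar and Wang \cite{DPW} proved that this algebra is abelian. For its description in terms of monodromy, see \cite{DKX,Xu}. These results suggest a question:

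\vskip1.5mm
\emph{Which infinite Blaschke products $B$ make $M_B$ irreducible?}
\vskip1.5mm

\noindent Guo and Huang \cite{GH2} found the first examples among thin Blaschke products; see also \cite[Chapter 5]{GH3}. Their main theorem \cite[Theorem 4.1]{GH2} says that $M_B$ is irreducible if $B$ is thin and, outside a finite set, its critical points are simple and have distinct values. Their proof first represents the unitary operators of $\mathcal{V}^*(B)$ as series of weighted compositions, with the help of interpolating sequences. It then glues together the points of a fiber by an induction over sublevel sets, and ends with a case analysis on a tree. Recently D.~Guo, Huang, Li and Zhao \cite{GHLZ} removed the assumption that the critical points be simple. Their argument builds on the same operator theory and gluing, and adds a further induction. They also conjectured that, for thin $B$, irreducibility is equivalent to primeness.

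The purpose of this paper is to prove the theorem of Guo and Huang without the representation, the interpolation, the gluing or the tree. Take nonzero functions $f\in M$ and $g\in M^\perp$, where $M$ is reducing. A single circuit around one critical value shows that $f\,dz$ or $g\,dz$ is the same on two sheets of $B$. This groups the sheets into finite classes with at least two members each. A transposition cannot move such a class, and this contradicts the connectedness of the disk.

Several ingredients are borrowed. The passage from moments to an identity on fibers, followed by polarization, is in the spirit of \cite{DSZ,GH1}. Grouping the branches on which a function agrees, and obtaining a factorization from such a grouping, are ideas found in the work of Ritt \cite{Ri}, Thomson \cite{T} and Cowen \cite{Cow}. The remark about transpositions is classical in the theory of permutation groups. The proof of the main theorem quotes none of these works; it assumes only textbook analysis and covering space theory.

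The sections are arranged in the following way.

Section 2 describes a thin Blaschke product as a covering, Section 3 proves an orthogonality relation, and Section 4 deduces the main theorem. The last two sections are applications and play no part in that proof. Section 5 determines all thin $B$ for which $M_B$ is reducible and settles the conjecture of \cite{GHLZ}. Section 6 replaces the inductive construction in \cite{GH2} by explicit examples.

\section{Covering properties of thin Blaschke products}

This section records how the sheets of a thin Blaschke product are permuted.

Put $\varphi_\lambda(z)=(\lambda-z)/(1-\overline{\lambda}z)$. From now on $B$ is an infinite Blaschke product with zero sequence $\{z_n\}$ which is \emph{thin}, meaning that
$$\lim_{n\to\infty}\prod_{j\neq n}|\varphi_{z_j}(z_n)|=1 .$$
Write $Z(B')$ for its set of critical points and $\mathcal{E}_B=B(Z(B'))$ for its set of critical values. The first lemma is contained in \cite[Section 2]{GH2}; here is a direct proof.

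\begin{lem}\label{sheets}
Let $0<r<1$. Every component of $B^{-1}(r\D)$ is relatively compact in $\D$ and is mapped properly onto $r\D$. All but finitely many components are mapped biholomorphically.
\end{lem}

\begin{proof}
Put $s=r^{1/3}$ and $\Delta_n=\{|\varphi_{z_n}|\leq s\}$. The functions $h_n(z)=B(\varphi_{z_n}(z))/z$ are bounded by $1$, and thinness says that $|h_n(0)|\to1$. By the Schwarz--Pick lemma there is an $N\geq1$ such that $|h_n|>s$ on $\{|z|\leq s\}$ for $n>N$. For these $n$, the disk $\Delta_n$ contains exactly one zero of $B$, counting multiplicity, and $|B|>s^2$ on $\partial\Delta_n$.

The product $\prod_{N<n\leq k}\varphi_{z_n}$ has modulus $1$ on the unit circle and modulus at least $|B|$ in $\D$. By the minimum principle, its modulus is at least $s^2$ on $\D\setminus\bigcup_{N<n\leq k}\Delta_n$. Letting $k\to\infty$ gives
$$B^{-1}(r\D)\subseteq K\cup\bigcup_{n>N}\Delta_n,\qquad K=\Big\{z\in\D:\prod_{n\leq N}|\varphi_{z_n}(z)|\leq s\Big\}.$$
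Since $B^{-1}(r\D)$ misses $\partial\Delta_n$ for $n>N$, each component lies in one of these disks or in the compact set $K$. Hence it is relatively compact and $|B|=r$ on its boundary. It is therefore mapped properly onto $r\D$, with degree equal to the number of zeros of $B$ in it. Finally, $K$ contains finitely many zeros and $\Delta_n$ only one.
\end{proof}

By Lemma \ref{sheets}, only finitely many critical points lie over each $r\D$. Thus $\mathcal{E}_B$ and $B^{-1}(\mathcal{E}_B)$ have no accumulation point in $\D$, and the open sets
$$Y=\D\setminus\mathcal{E}_B,\qquad E=B^{-1}(Y)$$
are connected. A proper map without critical points is a covering, so every disk with closure in $Y$ is evenly covered by $B$. The covering $B:E\to Y$ has infinitely many sheets, because $B$ has infinitely many zeros.

Fix $w_0\in Y$ lying on no line through two critical values, and a disk $U$ about $w_0$ with closure in $Y$. Let $\sigma_j$, $j\in\N$, be the branches of $B^{-1}$ on $U$. Continuation along a loop in $Y$ based at $w_0$ takes $\sigma_j$ to $\sigma_{\pi(j)}$ for some permutation $\pi$ of $\N$. These permutations form the \emph{monodromy group} $G$. For $v\in\mathcal{E}_B$, let $\tau_v\in G$ come from the loop that runs straight towards $v$, goes once around a small circle about $v$, and returns.

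\begin{lem}\label{group}
The group $G$ is transitive and is generated by the $\tau_v$. Each $\tau_v$ moves only finitely many indices. If just one critical point lies over $v$, and it is a simple zero of $B'$, then $\tau_v$ is a transposition. The set $\mathcal{E}_B$ is infinite.
\end{lem}

\begin{proof}
Transitivity follows from the connectedness of $E$. Any loop in $Y$ lies in a finitely punctured disk $r\D\setminus\mathcal{E}_B$, whose fundamental group is generated by the chosen loops around its punctures. Near a zero of order $k$, the function $B-v$ is the $k$-th power of a local coordinate. So, by Lemma \ref{sheets}, $\tau_v$ has one cycle of length $k$ for each zero of $B-v$ of order $k$, and only finitely many of these have $k\geq2$. This gives the two assertions about $\tau_v$. If $\mathcal{E}_B$ were finite, some index would be fixed by every $\tau_v$, contrary to transitivity.
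\end{proof}

\section{An orthogonality relation for the branches of $B^{-1}$}

This section contains the only use of the inner product in the proof.

For $f\in L^2_a(\D)$, define holomorphic functions on $U$ by
$$f_j=(f\circ\sigma_j)\,\sigma_j',\qquad j\in\N .$$
If $f\neq0$, no $f_j$ vanishes identically. The sets $\sigma_j(U)$ are disjoint, so a change of variables gives
\begin{equation}\label{square}
\sum_j\int_U|f_j|^2\,dA\leq\|f\|^2 .
\end{equation}
By the mean value inequality, $\sum_j\sup_L|f_j|^2<\infty$ for each compact $L\subseteq U$. The same estimates hold over any disk with closure in $Y$.

\begin{lem}\label{orth}
Let $M$ be a reducing subspace for $M_B$, and let $f\in M$, $g\in M^\perp$. Then
\begin{equation}\label{key}
\sum_j f_{\pi(j)}(w)\,\overline{g_j(w')}=0,\qquad w,w'\in U,\ \ \pi\in G .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be the image under $B$ of the finite measure $f\overline{g}\,dA$. For $m,n\geq0$,
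$$\int w^m\overline{w}^{\,n}\,d\mu(w)=\langle B^mf,B^ng\rangle=0,$$
so $\mu=0$ by the Stone--Weierstrass theorem. On $U$ the measure $\mu$ has the continuous density $\sum_jf_j\overline{g_j}$, which must therefore vanish. Thus $\sum_jf_j(w)\overline{g_j(w')}$ is holomorphic in $(w,\overline{w'})$ and is zero for $w=w'$. Such a function is identically zero, which is (\ref{key}) for $\pi=\mathrm{id}$.

Now keep $w'$ fixed and continue the series term by term in $w$, through a chain of disks covering a loop that induces $\pi$. The estimate following (\ref{square}) gives locally uniform convergence on each disk, so the sum remains zero by the identity theorem. On returning to $U$, each $f_j$ has become $f_{\pi(j)}$.
\end{proof}

\section{Most $M_B$ are irreducible}

This section proves the main theorem, in the form given in \cite[Theorem 4.1]{GH2}.

\begin{thm}[Guo--Huang]\label{main}
Let $B$ be a thin Blaschke product. Assume that, for some finite set $F\subseteq Z(B')$,
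\begin{itemize}
\item[(i)] $B$ takes distinct values at distinct points of $Z(B')\setminus F$;
\item[(ii)] all zeros of $B'$ outside $F$ are simple.
\end{itemize}
Then $M_B$ is irreducible; that is, $\mathcal{V}^*(B)=\mathbb{C}I$.
\end{thm}

\begin{proof}
Suppose that $M$ is a nontrivial reducing subspace, and choose nonzero $f\in M$ and $g\in M^\perp$. By Lemma \ref{group}, $\tau_v$ is a transposition for every $v$ in the nonempty set $\mathcal{E}_B\setminus B(F)$. Let $(p\ q)$ be one of these transpositions. Subtracting (\ref{key}) for $\pi=(p\ q)$ from (\ref{key}) for $\pi=\mathrm{id}$ leaves
$$\big(f_p(w)-f_q(w)\big)\,\overline{\big(g_p(w')-g_q(w')\big)}=0,\qquad w,w'\in U .$$
So $f_p=f_q$ or $g_p=g_q$. By symmetry we may assume that $f_p=f_q$.

Call two indices $i,j$ equivalent if $f_i=f_j$. The classes are finite by (\ref{square}), and $G$ permutes them because identities persist under analytic continuation. By transitivity they all have the same size, which is at least $2$.

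Choose an index fixed by the finitely many $\tau_v$ with $v\in B(F)$, and let $C$ be its class. These $\tau_v$ preserve $C$. Every other $\tau_v$ is a transposition, and a transposition cannot carry a set of two or more elements to a disjoint set; so it preserves $C$ too. Thus the finite set $C$ is invariant under $G$, which contradicts the transitivity of $G$ on $\N$.
\end{proof}

\section{A characterization of thin $B$ with nontrivial $\mathcal{V}^*(B)$}

In this section Lemma \ref{orth} is applied with no assumption on the critical points. The outcome is the following theorem, whose proof comes after two lemmas.

\begin{thm}\label{char}
For a thin Blaschke product $B$, the operator $M_B$ is reducible if and only if $B=\psi\circ\phi$, where $\psi\in H^\infty(\D)$ and $\phi$ is a finite Blaschke product of degree at least $2$.
\end{thm}

By a \emph{block system} we mean here a partition of $\N$ into classes of a common finite size $m\geq2$ that are permuted by $G$. The next proof adapts the familiar use of invariant graphs in permutation group theory; see \cite[Chapter 3]{DM}.

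\begin{lem}\label{blocks}
If $M_B$ is reducible, then there is a block system.
\end{lem}

\begin{proof}
Lemma \ref{orth} supplies nonzero vectors $x,y\in\ell^2(\N)$ with $y$ orthogonal to the $G$-orbit of $x$. Let $P=(p_{ij})$ be the projection onto the closed span of this orbit. Then $P\neq0,I$, and $p_{\pi(i)\pi(j)}=p_{ij}$ for $\pi\in G$. The diagonal of $P$ is constant, so some off-diagonal entry has modulus $\varepsilon>0$.

Join distinct indices $i,j$ by an edge when $|p_{ij}|\geq\varepsilon$. Since $P$ is Hermitian with rows in $\ell^2$, this is an undirected graph in which each vertex has finitely many neighbors. The group $G$ acts on it transitively, so the components have a common size, at least $2$. It remains to show that they are finite.

Suppose that the component of $i$ is infinite. For each neighbor $j$ of $i$, choose $\pi_j\in G$ with $\pi_j(i)=j$. By Lemma \ref{group} each $\pi_j$ moves finitely many indices, so some $k\neq i$ in the component is fixed by all of them. Then $\operatorname{dist}(j,k)=\operatorname{dist}(i,k)$ for every neighbor $j$ of $i$. This fails for the first step of a shortest path from $i$ to $k$.
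\end{proof}

For finite Blaschke products, the counterpart of the next lemma is in \cite{Cow}.

\begin{lem}\label{factor}
If there is a block system with classes of size $m$, then $B=\psi\circ\phi$ with $\psi\in H^\infty(\D)$ and $\phi$ a Blaschke product of degree $m$.
\end{lem}

\begin{proof}
Transport the partition of $B^{-1}(w_0)$ to every fiber over $Y$ by lifting paths. Since $G$ permutes the classes, the result is independent of the path. Let $[z]$ be the class of $z\in E$; locally, its $m$ members are univalent functions of $z$. Fix $a\in E$ and put
$$\phi(z)=\prod_{\zeta\in[z]}\varphi_a(\zeta),\qquad z\in E .$$
This function is holomorphic and bounded by $1$, so it extends to $\D$.

Given $t\in(0,1)$, take $r$ so close to $1$ that one component $V$ of $B^{-1}(r\D)$ contains both $[a]$ and $\{|\varphi_a|\leq t\}$. Any $z\in V\cap E$ is joined to $a$ by a path $\alpha$ in $V\cap E$. The lifts of $B\circ\alpha$ that start in $[a]$ stay in $V$, so $[z]\subseteq V$. Hence the class of a point $z\in E\setminus V$ misses $V$, and $|\phi(z)|>t^m$ at such a point. Since $V$ is relatively compact, $|\phi(z)|\to1$ as $|z|\to1$. Thus $\phi$ is a finite Blaschke product.

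If $\phi(z)=0$, there are $u_k\to z$ in $E$ and $\zeta_k\in[u_k]$ with $\zeta_k\to a$. Then $B(z)=B(a)$, so $z\in E$. The zeros of $\phi$ are therefore exactly the points of $[a]$, and they are simple. So $\deg\phi=m$, and each class is a whole fiber of $\phi$. Let $\psi(w)$ be the mean of $B$ over $\phi^{-1}(w)$, counting multiplicity. Then $\psi\in H^\infty(\D)$, and $\psi\circ\phi=B$ on $E$, hence on $\D$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{char}.}
Necessity follows from Lemmas \ref{blocks} and \ref{factor}. Sufficiency is known: $M_\phi$ has a nontrivial reducing subspace when $\deg\phi\geq2$ \cite{HSXY}, and this subspace also reduces $M_{\psi\circ\phi}$, which is a weak limit of polynomials in $M_\phi$. \hfill$\square$

\vskip2mm
In particular, we recover the irreducibility statement of \cite[Theorem 1.5]{GHLZ}.

\begin{cor}
Theorem \ref{main} holds without assumption (ii).
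\end{cor}

\begin{proof}
If $M_B$ is reducible, write $B=\psi\circ\phi$ as in Theorem \ref{char}. Since $Z(B')$ is infinite and $Z(\phi')$ is finite, $\psi$ has infinitely many critical points. Choose one outside $\phi(F\cup Z(\phi'))$. Its preimages under $\phi$ are two or more points of $Z(B')\setminus F$ at which $B$ has the same value, contrary to (i).
\end{proof}

An inner function is \emph{prime} if, whenever it is a composition of two inner functions, one of them is a M\"obius map. Put
$$S_B=\{(z,w)\in E\times E:B(z)=B(w)\}.$$
Conjecture 1.2 of \cite{GHLZ} asserts that three conditions on a thin $B$ are equivalent: (1) $B$ is prime; (2) $M_B$ is irreducible; (3) $S_B$ has exactly two components. That paper proves $(3)\Rightarrow(2)\Rightarrow(1)$.

For the remaining implication we use the Jordan--Wielandt theorem \cite[Section 3.3]{DM}: \emph{a primitive permutation group on an infinite set that contains a nonidentity element of finite support contains every even permutation of finite support.} Here a transitive group is \emph{primitive} if it preserves no partition except the two trivial ones.

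\begin{cor}
If a thin Blaschke product $B$ is prime, then $M_B$ is irreducible and $S_B$ has exactly two components.
\end{cor}

\begin{proof}
Suppose that $B=\psi\circ\phi$ as in Theorem \ref{char}. Then $\psi$ is inner, because $\phi$ maps the unit circle onto itself and is conformal at each of its points. Also $\psi$ has infinitely many zeros. This contradicts primeness, so $M_B$ is irreducible, and by Lemma \ref{factor} there is no block system.

A permutation of finite support cannot carry an infinite class to a different one, so $G$ preserves no nontrivial partition with infinite classes either. Thus $G$ is primitive, and by the Jordan--Wielandt theorem it has exactly two orbits on $\N\times\N$. These orbits correspond to the components of the covering space $S_B\to Y$, $(z,w)\mapsto B(z)$.
\end{proof}

\section{Explicit $B$ for which $M_B$ is irreducible}

Guo and Huang proved by an inductive construction that every sequence in $\D$ tending to the boundary has a subsequence whose Blaschke product is thin and induces an irreducible operator \cite[Theorem 5.3]{GH2}. This section shows that any subsequence tending to the boundary fast enough will do. The thinness of such sequences is already noted in \cite[Example 7.1]{GH2}.

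\begin{thm}\label{example}
Let $\{z_n\}\subseteq\D$ satisfy $(1-|z_{n+1}|)/(1-|z_n|)\to0$. Then its Blaschke product $B$ is thin, and $M_B$ is irreducible.
\end{thm}

\begin{proof}
Put $\varepsilon_n=1-|z_n|$ and $q_{jn}=\min\{\varepsilon_j/\varepsilon_n,\varepsilon_n/\varepsilon_j\}$. Given $\delta\in(0,1)$, choose $N$ with $\varepsilon_{j+1}\leq\delta\varepsilon_j$ for $j\geq N$. Then $\sum_j\varepsilon_j<\infty$, and for $n>N$,
$$\sum_{j\neq n}q_{jn}\leq\varepsilon_n\sum_{j<N}\frac1{\varepsilon_j}+\frac{2\delta}{1-\delta}.$$
Consequently
\begin{equation}\label{gap}
\lim_{n\to\infty}\sum_{j\neq n}q_{jn}=0 .
\end{equation}
This gives thinness, because
$$|\varphi_{z_j}(z_n)|\geq\frac{\big||z_j|-|z_n|\big|}{1-|z_j||z_n|}\geq\frac{|\varepsilon_j-\varepsilon_n|}{\varepsilon_j+\varepsilon_n}\geq1-2q_{jn}.$$

Suppose that $M_B$ is reducible, and write $B=\psi\circ\phi$ as in Theorem \ref{char}. For large $n$, the point $\phi(z_n)$ is not a critical value of $\phi$. Its fiber then contains a second point, which must be a zero $z_j$ of $B$ with $j\neq n$. For a finite Blaschke product, $(1-|\phi(z)|)/(1-|z|)$ lies between two positive constants. Hence $q_{jn}\geq c$ for some $c>0$ independent of $n$, contradicting (\ref{gap}).
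\end{proof}

For instance, $M_B$ is irreducible when $B$ is the Blaschke product with zeros $1-1/n!$, $n\geq1$.

\end{document}
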